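\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\proof{{\medskip\noindent {\bf Proof. }}}
\def\longproof#1{{\medskip\noindent {\bf Proof #1. }}}
\def\qed{{\hfill $\square$ \bigskip}}
\def\sC{{\cal C}} \def\sL{{\cal L}}
\def\bE{{\mathbb E}} \def\bP{{\mathbb P}} \def\bR{{\mathbb R}}
\def\eps{\varepsilon}
\def\oB{\overline B}
\def\tD{\tilde D} \def\tq{\tilde q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{The optimal constant in the Harnack inequality for a class of integro-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
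\maketitle

\begin{abstract}
We study non-negative harmonic functions for the sum of a uniformly elliptic operator in non-divergence form and a jump operator. Foondun's Harnack inequality for such operators assumes that the jump rates are comparable at scale $r$ with a constant $k_r$ that grows at most like a power of $1/r$. For an arbitrary non-increasing $k_r$, we determine the best Harnack constant in a ball of radius $R$, up to constant factors and a factor $1\pm\eps$ in the radius. For $k_r=k_1r^{-\beta}$ it is comparable to $k_R^{1-2/D}$, where $D$ is an effective dimension. In general it is finite if and only if
\[\int_0^1\log\log k_r\,dr<\infty .\]
The same condition suffices when pointwise comparability is weakened to a reverse H\"older inequality.
\end{abstract}

\section{Introduction}

A diffusion with jumps is the natural model for a quantity that fluctuates continuously and is also exposed to sudden shocks. Its generator has the form
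\begin{eqnarray}\label{op}
\sL f(x)&=&\frac12\sum_{i,j=1}^d a_{ij}(x)\frac{\partial^2f(x)}{\partial x_i\partial x_j}+\sum_{i=1}^d b_i(x)\frac{\partial f(x)}{\partial x_i}\nonumber\\
&&+\int_{\bR^d\setminus\{0\}}[f(x+h)-f(x)-1_{(|h|\le1)}h\cdot\nabla f(x)]\,n(x,dh).
\end{eqnarray}
This paper is about the constant $C$ in the Harnack inequality
\begin{equation}\label{HI}
u(x)\le Cu(y),\qquad x,y\in B(z_0,R/2),
\end{equation}
for functions $u\ge0$ on $\bR^d$ that are harmonic for $\sL$ in $B(z_0,R)$.

Uniform ellipticity does not imply \eqref{HI}, because a small part of the ball may send jumps to a set that the rest of the ball cannot reach directly. Foondun \cite{Fo} excluded this by assuming that two points in a ball of radius $r/2$ jump to any location outside the concentric ball of radius $r$ at rates that differ by at most a factor $k_r$. His Theorem 2.4 states that \eqref{HI} holds, with an unspecified dependence of $C$ on $R$, provided that $k_r\le kr^{-\beta}$.

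We find the best constant for every non-increasing function $k_r$ (Theorem \ref{main}). In the polynomial case it is comparable to $k_R^{1-2/D}$. The number $D$ plays the role of a dimension; it equals $d+K$ for Brownian motion with jumps whose truncated second moment is at most $K$. Some restriction on the growth of $k_r$ turns out to be needed, but the threshold is far beyond polynomial growth. For instance, with $k_r=\exp\exp(r^{-s})$ the best constant is finite exactly when $s<1$.

For differential operators with measurable coefficients the Harnack inequality is due to Moser \cite{Mo} and to Krylov and Safonov \cite{KS}. Bass and Levin \cite{BL} and Bass and Kassmann \cite{BK} adapted the latter method to pure jump processes, and \cite{Fo} follows their scheme. Diffusions with jumps were also treated by Song and Vondra\v cek \cite{SV} and, in the symmetric case, by Chen and Kumagai \cite{CK}, who use an averaged condition on the kernel known as UJS. For H\"older estimates, see Mikulevi\v cius and Pragarauskas \cite{MP} and Mou \cite{Mou}.

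The closest work is the recent paper of Chen and Meng \cite{CM}. They allow singular kernels and prove scale-invariant elliptic and parabolic Harnack inequalities when $k_r$ is bounded. They also assume that $\sup_x\int_{|h|\le\delta}|h|^2n(x,dh)\to0$ as $\delta\to0$, and their constants depend on the rate of convergence. The case of bounded $k_r$ in our theorem gives their elliptic inequality without this assumption and with the optimal dependence on the bound. Chen and Meng point out an error in the proof of the support theorem in \cite{Fo}. We therefore use none of the estimates of \cite{Fo}, and we prove the Krylov--Safonov type estimates that we need directly.

The integral in the abstract is the one in Levinson's log log theorem \cite{Le}, and our iteration is in the spirit of Domar's proof of that theorem \cite{Do}. The notion of effective dimension goes back to Meyers and Serrin \cite{MS}. Our extremal operators develop the examples of \cite{BK} and \cite[Section 7]{Fo}, in which one jump leads from a small ball to another. We use a long chain of such jumps.

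The results are stated in Section 2. Sections 3 and 4 contain estimates for exit times, hitting probabilities and occupation times. In Section 5 we obtain a form of the Harnack inequality that needs no comparability at all. Section 6 iterates it to prove the upper bounds, and Section 7 proves the lower bound.

\section{Statement of results}

We write $B(x,r)$ and $\oB(x,r)$ for open and closed balls, $|A|$ for Lebesgue measure, and $\langle f\rangle_A$ for the mean of $f$ over $A$. The letters $c$ and $C$ denote positive constants that may change from line to line. Unless stated otherwise they depend only on $d$, on the constants $D$ and $\Lambda$ below, and on $\eps$ where it appears. We put
\[J(x,F)=n(x,F-x),\qquad Jg(x)=\int g(z)\,J(x,dz).\]
The coefficients are Borel measurable, $a(x)$ is symmetric, and $\lambda(x)$ is its smallest eigenvalue. Fix $d\ge1$, $\Lambda\ge1$ and $D>\max\{d,2\}$.

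\begin{assumption}\label{A1}
For every $x$ we have $\Lambda^{-1}\le\lambda(x)\le\Lambda$, $|b(x)|\le\Lambda\lambda(x)$, and
\[\tr a(x)+\int(|h|^2\wedge1)\,n(x,dh)\le D\lambda(x).\]
\end{assumption}

This is a reparametrization of Assumptions 2.1 and 2.2(a) of \cite{Fo}. If $\Lambda_1I\le a\le\Lambda_1^{-1}I$ and the integral is at most $K$, then the last inequality holds for every $D\ge1+(d-1)\Lambda_1^{-2}+K\Lambda_1^{-1}$.

Next, let $r\mapsto k_r$ be a non-increasing function from $(0,1]$ to $[9,\infty)$, and set $k_r=k_1$ for $r>1$. The normalization $k_r\ge9$ can always be achieved by enlarging $k_r$, and it is used only for the lower bound.

\begin{assumption}\label{A2}
For all $r\in(0,1]$, $x_0\in\bR^d$, $x,y\in B(x_0,r/2)$ and Borel sets $F\subset B(x_0,r)^c$, we have $J(x,F)\le k_rJ(y,F)$.
\end{assumption}

Let $(\bP^x,X_t)$ be any strong Markov process on $\bR^d$, with c\`adl\`ag paths, that solves the martingale problem for $\sL$ on $C_b^2(\bR^d)$. Uniqueness is not required. Let $T_A$ and $\tau_A$ be the first times $t\ge0$ at which $X_t\in A$ and $X_t\notin A$, respectively. A bounded Borel function $u$ is \emph{harmonic} in a ball $B$ if $u(X_{t\wedge\tau_B})$ is a $\bP^x$-martingale for all $x\in B$. Our balls have radius at most $1$, so $\tau_B<\infty$ by Lemma \ref{exit}. By the strong Markov property, harmonicity is then equivalent to $u(x)=\bE^xu(X_{\tau_B})$ on $B$, and it implies $u(x)=\bE^xu(X_S)$ for every stopping time $S\le\tau_B$.

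For $R\in(0,1]$, let $\sC(R)\in[1,\infty]$ be the smallest constant for which \eqref{HI} holds for all operators satisfying Assumptions \ref{A1} and \ref{A2}, all associated processes, all $z_0$, and all bounded $u\ge0$ harmonic in $B(z_0,R)$. Define
\[q=\frac D{D-2},\qquad \rho(M)=\sup\{r>0:k_r>M\},\]
\begin{equation}\label{defH}
H(t)=\inf\Big\{M\ge2:\ \sum_{j=1}^\infty\rho\big(M^{q^j}\big)\le t\Big\},
\end{equation}
with $\sup\emptyset=0$ and $\inf\emptyset=\infty$. Here is the main theorem.

\begin{theorem}\label{main}
For every $\eps\in(0,1/2)$ there are $c,C>0$, depending only on $d,D,\Lambda$ and $\eps$, such that for every function $k_r$ as above and every $R\in(0,1]$,
\[c\,H\big((1+\eps)R\big)\le\sC(R)\le C\,H\big((1-\eps)R\big).\]
The lower bound remains true if we only allow $a=I$, $b=0$ and kernels with a bounded density.
\end{theorem}

The formula can be read as follows. In dimension $D$, a source of strength $K$ on a ball of radius $\delta$ produces a peak of height $K\delta^2$ and has an effect $K\delta^D$ at unit distance. A peak of height $M$ over a background of height $1$ thus needs a source of strength $M^q$. This source is a jump which is $M^q$ times more likely from the peak than from elsewhere, so its length is at most $\rho(M^q)/2$. If it lands inside the ball, it must land on a peak of height about $M^q$, and so on. The chain has to cover the distance $R/2$.

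\begin{corollary}\label{cor}
\
\begin{enumerate}[(a)]
\item For each $R$, $\sC(R)<\infty$ if and only if $\int_0^1\log\log k_r\,dr<\infty$.
\item $\sup_{R\le1}\sC(R)<\infty$ if and only if $k_r$ is bounded.
\item If $k_r=k_1r^{-\beta}$ on $(0,1]$ with $\beta\ge0$, then
\[c\,(k_1R^{-\beta})^{1-2/D}\le\sC(R)\le C\,(k_1R^{-\beta})^{1-2/D},\]
where $c$ and $C$ depend only on $d,D,\Lambda$ and $\beta$.
\item If $k_r=\max\{9,\exp(r^{-s})\}$ with $s>0$, then $\log\sC(R)\sim\big((q^{1/s}-1)R\big)^{-s}$ as $R\to0$.
\end{enumerate}
\end{corollary}

At the price of a power, pointwise comparability can be replaced by the following condition, in which $p=\max\{d,2\}$.

\begin{assumption}\label{A3}
For all $r\in(0,1]$, $x_0\in\bR^d$ and bounded Borel $g\ge0$ vanishing on $B(x_0,r)$,
\[\langle(Jg)^p\rangle_{B(x_0,r/4)}^{1/p}\le k_r\,\langle Jg\rangle_{B(x_0,r/2)}.\]
\end{assumption}

\begin{theorem}\label{avg}
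Under Assumptions \ref{A1} and \ref{A3}, inequality \eqref{HI} holds with the constant $H(cR)^C$ for all $R\in(0,1]$ and all bounded $u\ge0$ harmonic in $B(z_0,R)$. This constant is finite if $\int_0^1\log\log k_r\,dr<\infty$, and it is bounded in $R$ if $k_r$ is bounded.
\end{theorem}

Assumption \ref{A2} implies Assumption \ref{A3}, so the integral condition is sharp here too. Assumption \ref{A3}, with bounded $k_r$, also follows from the UJS condition that $J(x,F)\le C\langle J(\cdot,F)\rangle_{B(x,r)}$ whenever $r\le1$ and $F\subset B(x,2r)^c$.

Our last result shows that, when $d\ge3$, the failure beyond the threshold already occurs for one operator in one ball.

\begin{proposition}\label{single}
Let $d\ge3$, $R\in(0,1]$ and $\int_0^1\log\log k_r\,dr=\infty$. There is an operator with $a=I$, $b=0$ and bounded total jump rate which satisfies Assumptions \ref{A1} and \ref{A2}, and for which \eqref{HI} fails in $B(0,R)$ for every $C$.
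\end{proposition}

\begin{remark}\rm
The proofs of the upper bounds use harmonicity only in a smaller concentric ball $B'$. Applying them to $\bE^x(u\wedge i)(X_{\tau_{B'}})$ and letting $i\to\infty$ extends them to unbounded $u\ge0$ with the mean value property on such balls, as in \cite{CM}.
\end{remark}

\begin{remark}\rm
Theorem \ref{main} is optimal for the class of operators; an individual operator may have a smaller constant. The restriction $D>\max\{d,2\}$ leaves out only operators without jumps and the range $d=1$, $D\le2$. For these the upper bounds apply with any larger $D$, and we make no claim of optimality.
\end{remark}

\section{Some estimates}

In Sections 3--5 only Assumption \ref{A1} is in force. We use Dynkin's formula and the L\'evy system formula \cite[Theorem 10]{LM}. The latter says that for Borel $F\ge0$ and stopping times $S$,
\begin{equation}\label{LS}
\bE^x\sum_{t\le S,\ X_{t-}\ne X_t}F(X_{t-},X_t)=\bE^x\int_0^S\!\int F(X_t,z)\,J(X_t,dz)\,dt.
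\end{equation}
In particular, if $g\ge0$ vanishes on a ball $B$ and $x\in B$, then
\begin{equation}\label{IW}
\bE^xg(X_{\tau_B})\ge\bE^x\int_0^{\tau_B}Jg(X_t)\,dt,
\end{equation}
with equality if $g$ vanishes on $\oB$. Note also that
\begin{equation}\label{rate}
J(x,B(x,s)^c)\le D\Lambda s^{-2},\qquad 0<s\le1.
\end{equation}

The first lemma explains why $D$ acts as a dimension.

\begin{lemma}\label{radial}
Let $\phi$ be convex and non-increasing on $[0,\infty)$, and suppose that $\Phi(x)=\phi(|x-y|^2)$ belongs to $C_b^2$, with $\phi\in C^2$. If $t=|x-y|^2$ satisfies $\phi(t)-\inf\phi\le|\phi'(t)|$, then
\[\sL\Phi(x)\ge\lambda(x)\big[2t\phi''(t)+(D+2\Lambda\sqrt t)\phi'(t)\big].\]
\end{lemma}

\proof The second order part is at least $\phi'(t)\tr a+2\lambda t\phi''(t)$, and the drift part is at least $2\Lambda\lambda\sqrt t\,\phi'(t)$. For $|h|\le1$, convexity gives
\[\Phi(x+h)-\Phi(x)-h\cdot\nabla\Phi(x)\ge\phi'(t)|h|^2.\]
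For $|h|>1$, the hypothesis gives $\Phi(x+h)-\Phi(x)\ge\phi'(t)$. Add these bounds and use $\phi'\le0$. \qed

\begin{lemma}\label{exit}
Let $r\le1$.
\begin{enumerate}[(a)]
\item $\bE^x\tau_{B(x_0,r)}\le Cr^2$ for all $x$.
\item If $S\le\tau_{B(x,r)}$ is a stopping time, then $\bP^x(S=\tau_{B(x,r)})\le Cr^{-2}\bE^xS$. In particular, $\bE^x\tau_{B(x,r)}\ge cr^2$.
\end{enumerate}
\end{lemma}

\proof For (a), apply Lemma \ref{radial} with $|y-x_0|=2r$ and $\phi(t)=e^{-\mu t/r^2}$, where $\mu=D+6\Lambda$. On $B(x_0,r)$ we have $r^2\le t\le9r^2$, so $\sL\Phi\ge\lambda\mu|\phi'(t)|\ge cr^{-2}$. Since $0\le\Phi\le1$, Dynkin's formula gives (a).

For (b), fix a smooth $\chi\ge0$ with $\chi(0)=0$ and $\chi=1$ off the unit ball, and let $f=\chi((\cdot-x)/r)$. Taylor's formula gives $|\sL f|\le Cr^{-2}$. Hence $\bP^x(S=\tau_{B(x,r)})\le\bE^xf(X_S)\le Cr^{-2}\bE^xS$. \qed

\begin{proposition}\label{ball}
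If $0<2\delta\le r\le1/2$ and $|x-y|\le r/2$, then
\[\bP^x\big(T_{\oB(y,\delta)}<\tau_{B(y,r)}\big)\ge c(\delta/r)^{D-2}.\]
\end{proposition}

\proof Let $\phi'(t)=-t^{-D/2}e^{-2\Lambda\sqrt t}$ on $[\delta^2,r^2]$, and let $\phi(r^2)=0$. Extend $\phi'$ to a non-decreasing $C^1$ function on $[0,\infty)$ that is at least $-2\delta^{-D}$ and vanishes on $[1,\infty)$. Then $\phi(t)-\inf\phi\le|\phi'(t)|$ for all $t$, and Lemma \ref{radial} gives $\sL\Phi\ge0$ on $B(y,r)\setminus\oB(y,\delta)$. Moreover $\Phi\le0$ off $B(y,r)$, $\Phi\le C\delta^{2-D}$ everywhere, and $\Phi(x)\ge cr^{2-D}$. Apply Dynkin's formula at $T_{\oB(y,\delta)}\wedge\tau_{B(y,r)}$. \qed

\begin{corollary}\label{inf}
Let $\eps\in(0,1/2)$ and $R\le1$, and let $u\ge0$ be harmonic in $B(z_0,R)$. For $y\in B(z_0,(1-\eps)R)$ and $0<\delta\le R$,
\[\inf_{\oB(y,\delta)}u\le C(R/\delta)^{D-2}\inf_{B(z_0,R/2)}u.\]
\end{corollary}

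\proof Put $r=\eps R/2$ and $I(y)=\inf_{\oB(y,r/4)}u$. Proposition \ref{ball} gives
\[\inf_{\oB(y,\delta)}u\le C(r/\delta)^{D-2}\inf_{\oB(y,r/2)}u,\qquad\delta\le r/2.\]
Hence $\inf_{\oB(y,\delta)}u\le C(R/\delta)^{D-2}I(y)$ for all $\delta\le R$, and $I(y)\le CI(y')$ if $|y-y'|\le r/4$. A bounded number of such steps joins $y$ to any $y'\in B(z_0,R/2)$, and $I(y')\le u(y')$. \qed

Next comes Krylov's inequality. Versions with jumps are in \cite{LM,MP,CM}. We include a short proof that needs only Assumption \ref{A1}.

\begin{proposition}\label{krylov}
Let $B=B(x_0,r)$ with $r\le1$, and let $p\in[d,\infty]$. For Borel $f\ge0$ and $x\in B$,
\[\bE^x\int_0^{\tau_B}f(X_t)\,dt\le Cr^{2-d/p}\|f\|_{L^p(B)}.\]
\end{proposition}

\proof By H\"older's inequality we may take $p=d$. Since the left side is the integral of $f$ against a finite measure on $B$, we may also take $f\in C_c(B)$, $f\not\equiv0$. Define $L$ by $|B(0,L)|=\int f^d$.

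By the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Vi}, there is a convex function $w$ whose gradient transports $f^d\,dx$ to Lebesgue measure on $B(0,L)$, and whose pointwise Hessian has determinant $f^d$ almost everywhere on $\{f>0\}$. We may take $w$ to be $L$-Lipschitz on $\bR^d$, by replacing it with the supremum of its affine minorants of slope at most $L$. The distributional Hessian of $w$ dominates the pointwise one, so $\Delta w\ge f$ by the arithmetic-geometric mean inequality. The mollifications $w_\eta$ are thus convex and $L$-Lipschitz, and $\Delta w_\eta\ge f_\eta$.

Let $W$ be $w_\eta-w_\eta(x_0)$ multiplied by a smooth cutoff which equals $1$ on $B(x_0,2r)$ and $0$ off $B(x_0,3r)$. Then $|W|\le3Lr$. At points of $B$, the integrand in \eqref{op} for $W$ is non-negative if $|h|\le r$, by convexity, and is at least $-7Lr^{-1}(|h|^2\wedge1)$ if $|h|>r$. Therefore $\sL W\ge cf_\eta-CL/r$ on $B$. Dynkin's formula and Lemma \ref{exit} give $\bE^x\int_0^{\tau_B}f_\eta(X_t)\,dt\le CLr$. Let $\eta\to0$. \qed

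\section{Occupation times}

The following estimate takes the place of a support theorem. For diffusions it is classical, and the proof follows the idea of Fabes and Stroock \cite{FS} of treating the Green measure as a Muckenhoupt weight.

\begin{proposition}\label{occ}
There is $N=N(d,D,\Lambda)\ge1$ such that for $r\le1$, $x\in B(x_0,r/2)$ and Borel $A\subset B(x_0,r/2)$,
\[\bE^x\int_0^{\tau_{B(x_0,r)}}1_A(X_t)\,dt\ge cr^2\big(|A|/r^d\big)^N.\]
\end{proposition}

\proof Write $B=B(x_0,r)$, and let $\mu(A)$ denote the left side, for any Borel set $A$. For a half-open cube $Q$ with centre $y$ and side $s\le s_0:=r/(16\sqrt d)$, put $\hat Q=\oB(y,2\sqrt d\,s)$ and $Q^*=B(y,4\sqrt d\,s)$. Call $Q$ \emph{full} for $A$ if $|Q\setminus A|\le\eps_0|Q|$. We claim that, for a small constant $\eps_0$,
\begin{equation}\label{full}
\mu(\hat Q)\le C\mu(A\cap Q)\qquad\text{if $Q$ is full for $A$ and $Q^*\subset B$.}
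\end{equation}

Started in $\hat Q$, the process hits $\oB(y,s/4)$ before leaving $Q^*$ with probability at least $c$, by Proposition \ref{ball}. From the hitting point it takes expected time at least $cs^2$ to move a distance $s/4$, and until then it stays in $Q$. By Proposition \ref{krylov}, at most $C\eps_0^{1/d}s^2$ of this time is spent outside $A$. So if $\eps_0$ is small, the expected time in $A\cap Q$ before $\tau_{Q^*}$ is at least $cs^2$. On the other hand, the expected time in $\hat Q$ before $\tau_{Q^*}$ is at most $Cs^2$.

Now let $S_1=T_{\hat Q}$, and let $S_{i+1}$ be the first visit to $\hat Q$ after the first exit from $Q^*$ that follows $S_i$. Then $S_i\to\infty$, since the paths are c\`adl\`ag. The strong Markov property gives
\[\mu(\hat Q)\le Cs^2\sum_i\bP^x(S_i<\tau_B)\le C\mu(A\cap Q),\]
which is \eqref{full}.

Assume $|A|>0$, and choose a cube $Q_0$ of side $s_0$, centred in $B(x_0,r/2)$, with $|A\cap Q_0|\ge c|A|$. We may replace $A$ by $A\cap Q_0$. The cube of side $s_0$ centred at $x$ has $\mu$-measure at least $cr^2$. Every cube is full for itself, so \eqref{full}, applied along a bounded chain of cubes, gives $\mu(Q_0)\ge cr^2$. Every dyadic subcube $Q$ of $Q_0$ satisfies $Q^*\subset B$.

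Suppose that $Q_0$ is not full for $A$. The maximal full dyadic subcubes cover $A$ up to a Lebesgue null set. Let $A'$ be the union of their parents, written as a disjoint union of maximal parents $P$. No $P$ is full, so $|A|\le(1-\eps_0)|A'|$. Each $P$ lies in $\hat Q$ for a full child $Q$, so $\mu(A')\le C\mu(A)$ by \eqref{full}. After $m\le C(1+\log(|Q_0|/|A|))$ repetitions we reach a set for which $Q_0$ is full. One more use of \eqref{full} gives $\mu(Q_0)\le C^{m+1}\mu(A)$, and the proposition follows. \qed

\section{Regularity and an interpolation inequality}

We first deduce the H\"older estimate by the usual argument; compare \cite{BL,Fo,CM}.

\begin{lemma}\label{holder}
There is $\alpha=\alpha(d,D,\Lambda)>0$ such that if $0\le v\le1$ on $\bR^d$ and $v$ is harmonic in $B(x_0,r)$, with $r\le1$, then $\osc_{B(x_0,s)}v\le C(s/r)^\alpha$ for $s\le r$.
\end{lemma}

\proof Let $B_0=\bR^d$ and $B_m=B(x_0,\eta^{m-1}r)$ for $m\ge1$. We show that $\osc_{B_m}v\le\theta^{m-1}$ for suitable $\eta\le1/2$ and $\theta<1$. This is clear for $m=0,1$. Suppose that it holds up to some $m\ge1$.

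Replacing $v$ by $1-v$ if necessary, we find a compact set $A$ that fills a third of the ball concentric with $B_m$ of half the radius, and on which $v-\inf_{B_m}v\le\theta^{m-1}/2$. Let $x\in B_{m+1}$. Since the expected time spent in $A$ is at most $\bP^x(T_A<\tau_{B_m})\sup_y\bE^y\tau_{B_m}$, Proposition \ref{occ} and Lemma \ref{exit} give $\bP^x(T_A<\tau_{B_m})\ge p_0$ for a constant $p_0>0$. By \eqref{IW} and \eqref{rate}, $\bP^x(X_{\tau_{B_m}}\notin B_{m-i})\le C\eta^{2i}$ for $1\le i<m$. Stopping at $T_A\wedge\tau_{B_m}$, we get
\[v(x)-\inf_{B_m}v\le\theta^{m-2}\Big(1-\frac{p_0}2+C\sum_{i\ge1}(\eta^2/\theta)^i\Big).\]
The right side is at most $\theta^m$ if $\theta^2=1-p_0/4$ and $\eta$ is small. \qed

For a bounded function $u\ge0$ and $h>0$, define the tail
\[V_h(y)=\int_{|z-y|\ge h}u(z)\,J(y,dz).\]
The next inequality is the key to the upper bounds. The free parameter $\sigma$ lets us bound $u$ by a power less than one of the surrounding values and the tail.

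\begin{proposition}\label{interp}
Let $\eps\in(0,1/2)$ and $R\le1$, and let $u\ge0$ be bounded and harmonic in $B(z_0,R)$, with $\inf_{B(z_0,R/2)}u\le1$. Suppose that $B(x,s)\subset B(z_0,(1-\eps)R)$, $h>0$ and $p\in[d,\infty]$. Then for every $\sigma\in(0,1]$,
\[u(x)\le C\Big(\frac R{\sigma s}\Big)^{D-2}+C\sigma^{2-d/p}\,\Sigma,\]
where
\[\Sigma=\sup_{B(x,s+h)}u+s^{2-d/p}\|V_h\|_{L^p(B(x,s))}.\]
\end{proposition}

\proof Assume $u(x)>0$. Choose $y\in B(x,s)$ at which $(s-|y-x|)^{D-2}u(y)$ is at least half of its supremum over $B(x,s)$, and put $r=(s-|y-x|)/2$. Then
\begin{equation}\label{weight}
u(x)\le2(2r/s)^{D-2}u(y),\qquad u\le2^{D-1}u(y)\ \text{ on }B(y,r).
\end{equation}
Let $\delta=\sigma r/2$, $\tau=\tau_{B(y,\delta)}$, and $v=\bE^{\,\cdot}[(u1_{B(y,r)})(X_\tau)]$. The function $v$ is harmonic in $B(y,\delta)$, and $0\le v\le2^{D-1}u(y)$ on all of $\bR^d$. Also $v\le u$ on $B(y,\delta)$. By Lemma \ref{holder} there is a constant $\eta\in(0,1)$ such that $v(y)\le v(y')+u(y)/2$ for all $y'\in\oB(y,\eta\delta)$. Corollary \ref{inf} now gives
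\begin{equation}\label{near}
v(y)\le C(R/\delta)^{D-2}+u(y)/2.
\end{equation}

A jump from $B(y,\delta)$ to $B(y,r)^c$ has length at least $r/2$, and if it is shorter than $h$ it lands in $B(x,s+h)$. So by \eqref{IW}, \eqref{rate} and Proposition \ref{krylov},
\begin{align*}
u(y)-v(y)&\le\bE^y\int_0^\tau\Big(Cr^{-2}\sup_{B(x,s+h)}u+V_h(X_t)\Big)dt\\
&\le C\sigma^2\sup_{B(x,s+h)}u+C\delta^{2-d/p}\|V_h\|_{L^p(B(x,s))}\le C\sigma^{2-d/p}\Sigma.
\end{align*}
With \eqref{near}, this yields $u(y)\le C(R/\delta)^{D-2}+C\sigma^{2-d/p}\Sigma$. Insert this in the first inequality of \eqref{weight}, and use $2r\le s$. \qed

\section{Proof of the Harnack inequality}

In both proofs below we may add a small constant to $u$ and rescale, so we assume that $\inf_{B(z_0,R/2)}u=1$.

\longproof{of the upper bound in Theorem \ref{main}} Let $M\ge2$ satisfy $\sum_j\rho(M^{q^j})\le(1-\eps)R$. We must show that $u\le CM$ on $B(z_0,R/2)$. For $j\ge1$ put
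\[r_j=\rho(M^{q^j})+2^{-j-1}\eps R,\qquad s_j=2^{-j}\eps R/100,\qquad h_j=r_j/2+2s_j.\]
Then $r_j\le1$, $s_j<r_j/2$ and $k_{r_j}\le M^{q^j}$. Let $t_1=R/2$ and $t_{j+1}=t_j+h_j+s_j$. Summing, we see that $t_j\le(1-\eps/5)R$ for all $j$.

We first bound the tail. Fix $j$, drop it from $r_j,s_j,h_j$, and let $y\in B(z_0,t_j+s)$. Given $z$ with $|z-y|\ge h$, put
\[x_0=y-\Big(\frac r2-s\Big)\frac{z-y}{|z-y|}.\]
Then $B(y,s)\subset B(x_0,r/2)$ and $B(z,s)\subset B(x_0,r)^c$. By Assumption \ref{A2}, $J(y,\cdot)\le k_rJ(y',\cdot)$ on $B(z,s)$ for every $y'\in B(y,s)$. Countably many such balls cover $B(y,h)^c$, so the same inequality holds on that set. Apply \eqref{IW} to $g=u1_{B(y,h)^c}$ and the ball $B(y,s)$. For $y'\in\oB(y,s/2)$ we get
\[u(y')\ge k_r^{-1}V_h(y)\,\bE^{y'}\tau_{B(y,s)}\ge ck_r^{-1}s^2V_h(y).\]
Taking the infimum over $y'$ and using Corollary \ref{inf}, we obtain
\begin{equation}\label{tail}
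s_j^2V_{h_j}(y)\le C(R/s_j)^{D-2}k_{r_j}\le C^jM^{q^j}.
\end{equation}

Now define
\[Y_j=\max\Big\{\sup_{B(z_0,t_j)}u,\ M^{q^{j-1}}\Big\}.\]
By \eqref{tail} and Proposition \ref{interp} with $p=\infty$,
\[\sup_{B(z_0,t_j)}u\le C^j\big(\sigma^{2-D}+\sigma^2Y_{j+1}\big),\qquad0<\sigma\le1.\]
Choose $\sigma=Y_{j+1}^{-1/D}$. Since $1-2/D=1/q$ and $M^{q^{j-1}}\le Y_{j+1}^{1/q}$, we conclude that
\[Y_j\le C^j\,Y_{j+1}^{1/q}.\]
The series $\sum_jjq^{1-j}$ converges, so iteration gives $Y_1\le C\,Y_{m+1}^{q^{-m}}$ with $C$ independent of $m$. Because $u$ is bounded, $Y_{m+1}=M^{q^m}$ for large $m$. Hence $Y_1\le CM$. \qed

\longproof{of Theorem \ref{avg}} Let $(r_j)$ be a non-increasing sequence with $r_j\ge2^{-j}R/32$ and $\sum_jr_j\le R/16$. Put $t_1=R/2$ and $t_{j+1}=t_j+3r_j$, so that $t_j<3R/4$. Define
\[Y_j=1+\sup_{B(z_0,t_j)}u+R^{2-d/p}\|V_{2r_j}\|_{L^p(B(z_0,t_j))}.\]
Any fixed power of $R/r_j$ is at most $C^j$. In particular $Y_j\le C^j(1+\|u\|_\infty)$, by \eqref{rate}. We claim that for a constant $\gamma<1$,
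\begin{equation}\label{rec}
Y_j\le C^jk_{r_j}Y_{j+1}^\gamma.
\end{equation}

Write $r=r_j$. Jumps from $B(z_0,t_j+r)$ of length less than $2r_{j+1}$ land in $B(z_0,t_{j+1})$. So on the former ball $V_{r/2}\le V_{2r_{j+1}}+Cr^{-2}\sup_{B(z_0,t_{j+1})}u$, and therefore
\begin{equation}\label{shift}
R^{2-d/p}\|V_{r/2}\|_{L^p(B(z_0,t_j+r))}\le C^jY_{j+1}.
\end{equation}
Apply Proposition \ref{interp} with $s=h=r/2$ and $\sigma=Y_{j+1}^{-1/(D-1)}$. As $2-d/p\ge1$, we obtain
\begin{equation}\label{supu}
\sup_{B(z_0,t_j)}u\le C^jY_{j+1}^{(D-2)/(D-1)}.
\end{equation}

For the tail, let $x_0\in B(z_0,t_j)$, $B=B(x_0,r/2)$ and $f=R^2J(u1_{B(x_0,r)^c})$. On $B$ we have $f\le R^2V_{r/2}$, so \eqref{shift} gives $\langle f^p\rangle_B^{1/p}\le C^jY_{j+1}$. Let $\pi(\xi)$ be the proportion of $B$ on which $f>\xi$. By \eqref{IW} and Proposition \ref{occ},
\[u\ge c(r/R)^2\xi\,\pi(\xi)^N\qquad\text{on }B.\]
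Corollary \ref{inf} then gives $\pi(\xi)\le C^j\xi^{-1/N}$. Since $p\ge2$, H\"older's inequality yields
\[\langle f\rangle_B\le\xi+\pi(\xi)^{1/2}\langle f^p\rangle_B^{1/p}\le\xi+C^j\xi^{-1/(2N)}Y_{j+1}.\]
Take $\xi=Y_{j+1}^{2N/(2N+1)}$. On $B(x_0,r/4)$ we have $R^2V_{2r}\le f$, so Assumption \ref{A3} gives
\[R^2\langle V_{2r}^p\rangle_{B(x_0,r/4)}^{1/p}\le C^jk_rY_{j+1}^{2N/(2N+1)}.\]
Covering $B(z_0,t_j)$ by at most $C^j$ such balls and adding \eqref{supu} proves \eqref{rec}.

Choose an integer $L$ with $\gamma q^{1/L}<1$. Let $M\ge2$ satisfy $\sum_j\rho(M^{q^j})\le R/(32L)$, and take
\[r_j=\rho\big(M^{q^{\lceil j/L\rceil}}\big)+2^{-j}R/32.\]
This sequence has the required properties, and $\log k_{r_j}\le q^{1+j/L}\log M$. Iterating \eqref{rec}, and noting that $\gamma^m\log Y_{m+1}\to0$, we find
\[\log Y_1\le\sum_{j\ge1}\gamma^{j-1}\big(Cj+q^{1+j/L}\log M\big)\le C\log M.\]
This proves \eqref{HI} with the constant $H(R/(32L))^C$. The remaining assertions are properties of $H$, which we verify in the proof of Corollary \ref{cor}. \qed

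\section{An example}

We now construct operators with $a=I$ and $b=0$ that attain the bound. Take $z_0=0$, and measure lengths in units of $R$ and time in units of $R^2$. This replaces $k_r$ by $k_{Rr}$ and $\rho$ by $\rho/R$, and we keep the old names for them. The cutoff $|h|\le1$ in \eqref{op} becomes $|h|\le1/R$, and Lemma \ref{exit} remains valid. It suffices to build a density $J(x,z)$ with
\begin{equation}\label{budget}
\int|z-x|^2J(x,z)\,dz\le D-d
\end{equation}
that satisfies the inequality of Assumption \ref{A2} for all $r>0$. The total jump rate will be bounded. Thus $\sL$ is a bounded jump perturbation of Brownian motion with bounded drift, and its martingale problem is well posed \cite[Section 4.10]{EK}.

The construction has three parameters: a number $0<\ell\le1/(100D)$, a dimension $\tD\in[d,D)$ with $\tD\ge\min\{3,1+D/2\}$, and a large number $G$. Put $\kappa=(D-d)/2$ and
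\[\tq=\frac{\tD}{\tD-2},\qquad K_j=G^{\tq^j},\qquad\delta_j=2^jK_j^{-1/\tD},\qquad\ell_j=2^{-j}\ell.\]
Since $\tq\ge q$, there is $G_0=G_0(d,D,\ell)$ such that $\delta_j\le\ell_j/2$ for all $j\ge1$ when $G\ge G_0$. Direct computation gives
\begin{equation}\label{ident}
\sum_{j\ge1}\frac{\delta_j^{-2}}{K_j}\le\frac1G,\qquad\prod_{i=1}^j\delta_i^{-2}=2^{-j(j+1)}\frac{K_j}G.
\end{equation}

\begin{proposition}\label{chain}
There is $c_*=c_*(d,D)$ with the following property. Suppose that $G\ge G_0$, that $c_*/G\le\min\{\kappa,D-\tD\}$, and that
\begin{equation}\label{long}
\sum_{j\ge1}\rho(18K_j)>1+18\ell.
\end{equation}
Then there are a bounded density $J$ as above and a bounded function $u\ge0$, harmonic in $B(0,1)$, with $\sup_{B(0,1/2)}u>0$ and
\[u(0)\le C(d,D,\ell)\,G^{-1}\sup_{B(0,1/2)}u.\]
\end{proposition}

\proof Constants in this proof do not depend on $\tD$ or $G$.

\medskip\noindent{\it Step 1: the chain.} Let $L_j=\rho(18K_j)/2$. By \eqref{long}, the sum of $L_j-\ell_j$ over the indices with $L_j\ge7\ell_j$ exceeds $1/2+2\ell$. As $\sum_j6\ell_j<1/2$, there are a finite set $I=\{j_1<\dots<j_m\}$ of such indices and numbers $s_j\in[6\ell_j,L_j-\ell_j]$ with
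\[\sum_{j\in I}s_j=1/2+2\ell.\]
For $j\in I$, let $j^+$ be the next element of $I$, with $j_m^+=*$. Fix a unit vector $e$, and put
\[x_*=(1+\ell_{j_m})e,\qquad x_j=x_{j^+}-s_je\quad(j\in I).\]
The balls $\oB(x_j,3\ell_j)$, $j\in I$, are disjoint, lie in $B(0,1)$, and do not contain $0$. Let
\[B_j=B(x_j,\delta_j),\qquad E_j=B(x_j,\delta_j/2),\qquad E_*=B(x_*,\delta_{j_m}/2).\]
Then $E_{j_1}\subset B(0,1/2)$, while $E_*$ is at positive distance from $B(0,1)$. Let $\nu_j$ be the uniform probability density on $E_j$, for $j\in I\cup\{*\}$.

\medskip\noindent{\it Step 2: the kernel.} For $j\in I$, let $A_j(x,z)$ be the density of the following two kinds of jumps.
\begin{itemize}
\item \emph{Forward jumps.} From $x\in B_j$, jump at rate $\kappa$ to a uniform point of $E_{j^+}$.
\item \emph{Reflections.} If $s=|x-x_j|\in[\delta_j,\ell_j)$, put $\eta=\eta(s)=(\delta_j/s)^{1/d}$. Jump at rate
\[\frac{\tD-d}{4(1+\eta)^2s^2}\]
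to a uniform point of the ball with centre $x_j-(1+\eta)(x-x_j)$ and radius $\eta s$.
\end{itemize}
Reflections barely change the distance to $x_j$, but their compensating drift points outward. This raises the effective dimension near $x_j$ from $d$ to almost $\tD$.

A reflection lands at a point $z$ with $s\le|z-x_j|\le3s$. Its length is at most $2(1+\eta)s$, and its density is at most $C\delta_j^{-1}s^{-d-1}$. Consequently all jumps of $A_j$ have length at most $\min\{L_j,1\}$, and for a suitable $C_0=C_0(d,D)$,
\[A_j(x,z)\le\bar A_j(z):=\kappa\nu_{j^+}(z)+C_0\,\delta_j^{-1}|z-x_j|^{-d-1}1_{(\delta_j\le|z-x_j|\le3\ell_j)}.\]
Note that $\int\bar A_j\le C\delta_j^{-2}$. With $\omega(x,z)=\min\{1,9|x-z|^{-2}\}$, define
\[J=\sum_{j\in I}J_j,\qquad J_j(x,z)=A_j(x,z)+\omega(x,z)\bar A_j(z)/K_j.\]
We call the second terms the \emph{background}. All jumps land in $B(0,2)$, and $\omega=1$ on $B(0,1)\times B(0,2)$.

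By \eqref{ident}, the total rate and the second moment of the background are at most $c_*/G$, for a suitable $c_*(d,D)$. At each $x$ at most one kind of jump from one $A_j$ is present, and its second moment is at most $\max\{\kappa,\tD-d\}$. This proves \eqref{budget}. We also record that the jumps other than reflections have total rate at most $2\kappa\le D$. So their compensating drift is at most $3D$ on $B(0,1)$.

To check comparability, let $x,y\in B(x_0,r/2)$ and $z\notin B(x_0,r)$. Then $|x-z|>r/2$ and $|y-z|\le3|x-z|$, so $\omega(x,z)\le9\omega(y,z)$. If $A_j(x,z)=0$, this gives $J_j(x,z)\le9J_j(y,z)\le k_rJ_j(y,z)$. If $A_j(x,z)>0$, then $r<2L_j$, so $k_r>18K_j$ and
\[J_j(x,z)\le9(K_j+1)J_j(y,z)\le k_rJ_j(y,z).\]
Summing over $j$ gives Assumption \ref{A2}.

\medskip\noindent{\it Step 3: the harmonic function.} Let $\tau=\tau_{B(0,1)}$ and $u(x)=\bP^x(X_\tau\in E_*)$. Put $u_j=\int u\nu_j$, so that $u_*=1$. Let $E=\bigcup_{j\in I}E_{j^+}$, let $S$ be the time of the first jump that lands in $E$, and let $\zeta=S\wedge\tau$. The set $E_*$ can be reached from $B(0,1)$ only by a jump, so $u(X_\tau)=0$ on $\{\tau<S\}$. By \eqref{LS}, for $x\in B(0,1)$,
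\begin{equation}\label{rep}
u(x)=\bE^x[u(X_S);S\le\tau]=\kappa\sum_{j\in I}u_{j^+}\,\bE^x\int_0^\zeta\big(1_{B_j}(X_t)+K_j^{-1}\big)dt.
\end{equation}

For $x\in E_j$, let $\zeta'=S\wedge\tau_{B(x,\delta_j/2)}$. By Lemma \ref{exit}(b) and \eqref{LS},
\[1\le\bP^x(\zeta'=\tau_{B(x,\delta_j/2)})+\bP^x(\zeta'=S)\le(C\delta_j^{-2}+D)\,\bE^x\zeta'.\]
Since $B(x,\delta_j/2)\subset B_j$, formula \eqref{rep} gives $u_j\ge c\delta_j^2u_{j^+}$. In particular $u_{j_1}>0$, and by \eqref{ident},
\begin{equation}\label{up}
u_{j^+}\le u_{j_1}C^j\prod_{i=1}^j\delta_i^{-2}=u_{j_1}C^j2^{-j(j+1)}K_j/G.
\end{equation}
Here we have included the indices $i\notin I$, which only increases the product.

\medskip\noindent{\it Step 4: a barrier.} We claim that for $j\in I$,
\begin{equation}\label{time}
\bE^0\int_0^\zeta1_{B_j}(X_t)\,dt\le C(\delta_j/\ell_j)^{\tD}.
\end{equation}
With $\eta(s)=(\delta_j/s)^{1/d}$ for all $s>0$, define
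\[\theta(s)=\big(\tD-2D\eta(s)-6Ds\big)^+,\qquad g(s)=4s\exp\Big(-\int_0^s\theta(t)\frac{dt}t\Big).\]
Then $\theta$ is continuous and vanishes for $s\le\delta_j$. Since $\int_{\delta_j}^\infty\eta(t)\,dt/t=d$,
\begin{equation}\label{gbound}
g(s)\le Cs\min\{1,(\delta_j/s)^{\tD}\},\qquad s\le\ell_j.
\end{equation}
Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put
\[\psi(s)=\int_s^\infty g(t)\chi(t/\ell_j)\,dt,\qquad\Psi(x)=\psi(|x-x_j|).\]
Then $\Psi\in C_b^2$ vanishes off $B(x_j,\ell_j)$. As $\tD-2$ is bounded below, $0\le\Psi\le C\delta_j^2$.

We estimate
\[\sL'\Psi(x):=\sL\Psi(x)-\int_E\Psi(z)J(x,z)\,dz\]
on $B(0,1)$. The only jumps that land in $B(x_j,\ell_j)\setminus E$ are the reflections of $A_j$ and the background of $J_j$. Reflections do not increase $\Psi$. The background contributes at most $\int\Psi\bar A_j/K_j\le C/K_j$. In particular, $\sL'\Psi\le C/K_j$ off $B(x_j,\ell_j)$.

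Now let $s=|x-x_j|<\ell_j$. The mean displacement of a reflection is $-(2+\eta)(x-x_j)$. Its compensator therefore contributes $\frac{d_*(s)-d}{2s}\psi'(s)$, where $d_*(s)=d$ for $s<\delta_j$ and
\[d_*(s)=d+(\tD-d)\frac{1+\eta/2}{(1+\eta)^2}\ge\max\{d,\tD-2D\eta\}\qquad\text{for }s\ge\delta_j.\]
The remaining drift is at most $3D$. Using $g'=(1-\theta)g/s$, we get
\begin{align*}
\sL'\Psi(x)&\le\frac12\psi''+\frac{d_*-1}{2s}\psi'+3D|\psi'|+\frac C{K_j}\\
&=-\frac{g\,\chi(s/\ell_j)}{2s}\,(d_*-\theta-6Ds)-\frac{g\,\chi'(s/\ell_j)}{2\ell_j}+\frac C{K_j}.
\end{align*}
The factor $d_*-\theta-6Ds$ is non-negative where $\theta>0$, and it is at least $1/2$ where $\theta=0$. So the first term is non-positive, and it is at most $-1$ on $B_j$. The second term is at most $C(\delta_j/\ell_j)^{\tD}$ by \eqref{gbound}, and $K_j^{-1}\le\delta_j^{\tD}$. Altogether,
\begin{equation}\label{super}
\sL'\Psi\le-1_{B_j}+C(\delta_j/\ell_j)^{\tD}\qquad\text{on }B(0,1).
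\end{equation}
By Dynkin's formula, \eqref{LS} and $\Psi(0)=0$,
\[\bE^0\int_0^\zeta\sL'\Psi(X_t)\,dt=\bE^0\Psi(X_\zeta)-\bE^0[\Psi(X_S);S\le\tau]\ge0.\]
Together with \eqref{super} and $\bE^0\zeta\le C$, this proves \eqref{time}.

\medskip\noindent{\it Step 5: conclusion.} We have $(\delta_j/\ell_j)^{\tD}\le(4^j/\ell)^D/K_j$. Inserting \eqref{up} and \eqref{time} in \eqref{rep} gives
\[u(0)\le\frac{u_{j_1}}G\,\ell^{-D}\sum_{j\ge1}C^j4^{jD}2^{-j(j+1)}\le C(d,D,\ell)\,\frac{u_{j_1}}G.\]
Finally, $u_{j_1}\le\sup_{B(0,1/2)}u$. \qed

\longproof{of the lower bound in Theorem \ref{main}} Since $\sC(R)\ge1$, it suffices to show that $\sC(R)\ge cM$ whenever $M_0\le M<H((1+\eps)R)$, where $M_0=M_0(d,D,\eps)$ is large. In the present units, such an $M$ satisfies
\[\sum_{j\ge1}\rho(M^{q^j})>1+\eps.\]
Take $\ell=\eps/(100D)$, $G=M/36$ and $\tD=D-c_*/G$. If $M_0$ is large these parameters are admissible, and only \eqref{long} needs proof.

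Fix an integer $L\ge2$ with $(1-1/L)(1+\eps)\ge1+\eps/2$, and write $j'=j+\lfloor j/L\rfloor$. Note that $\tq=q+O(1/G)$. So for large $M_0$ we have $K_j\le2G^{q^j}$ when $j<L$. We also have $\tq\le q^{1+1/(2L)}$, which gives $\tq^j\le q^{j'}$ when $j\ge L$. In both cases
\[18K_j\le M^{q^{j'}}.\]
Each positive integer omitted by the map $j\mapsto j'$ is immediately preceded by at least $L-1$ integers that are attained. As $\rho(M^{q^j})$ is non-increasing in $j$,
\[\sum_j\rho(18K_j)\ge\Big(1-\frac1L\Big)\sum_j\rho(M^{q^j})>1+\frac\eps2\ge1+18\ell.\]
Proposition \ref{chain} now gives $\sC(R)\ge cG$. \qed

\longproof{of Corollary \ref{cor}} Here we use the original units. By the definition of $\rho$,
\begin{equation}\label{count}
\sum_{j\ge1}\rho(M^{q^j})=\int_0^\infty\#\{j\ge1:M^{q^j}<k_r\}\,dr.
\end{equation}
For $M\ge k_1$ the integrand vanishes on $[1,\infty)$. On $(0,1)$ it lies between $x_r-1$ and $x_r$, where
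\[x_r=\frac{(\log\log k_r-\log\log M)^+}{\log q}.\]
If $\log\log k_r$ is integrable, then \eqref{count} tends to $0$ as $M\to\infty$, so $H$ is finite everywhere. Otherwise \eqref{count} is infinite for every $M$, and $H\equiv\infty$. This proves (a).

If $\rho(M^q)\le t$, then $k_{2t}\le M^q$. Hence
\[k_{2t}^{1/q}\le H(t)\le\max\big\{2,(\sup_rk_r)^{1/q}\big\}.\]
This gives (b), the lower bound in (c), and the case $\beta=0$ of (c). For $\beta>0$ and $t\le1$, take $M^q=Ak_1t^{-\beta}$ with $A\ge2^q$. Then
\[\rho(M^{q^j})\le A^{-1/\beta}2^{-(q^j-q)/\beta}\,t,\]
so the sum is at most $t$ for a large $A=A(q,\beta)$. This completes (c).

In case (d), the sum equals $(\log M)^{-1/s}/(q^{1/s}-1)$ for $M\ge9$. Thus $\log H(t)=((q^{1/s}-1)t)^{-s}$ for small $t$. Apply Theorem \ref{main}, and let $R\to0$ and then $\eps\to0$. \qed

\longproof{of Proposition \ref{single}} We work again in units of $R$. Since $d\ge3$ we may take $\tD=d$, and then there are no reflections. By \eqref{count} with $\tq$ in place of $q$, the sum in \eqref{long} is infinite for every $G$.

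Choose unit vectors $e_i$ and numbers $\ell^{(i)}\le1/(100D)$, $i\ge1$, such that the $3\ell^{(i)}$-neighbourhoods of the segments $\{te_i:1/3\le t\le3/2\}$ are disjoint. Then choose $G_i\ge G_0(d,D,\ell^{(i)})$ so large that $\sum_ic_*/G_i\le\kappa$ and $C(d,D,\ell^{(i)})/G_i\to0$. Let $J$ be the sum of the kernels of Proposition \ref{chain} built from these data.

Comparability is preserved under sums. At each point at most one forward jump is present, so the total rate and the second moment are at most $2\kappa=D-d$. The jumps belonging to the other chains land outside the neighbourhood of the $i$th segment. They therefore enter Steps 3 and 4 for the $i$th chain only through the bounds $D$ on the rate and $3D$ on the drift, and these bounds still hold. Steps 3--5 thus give bounded functions $u^{(i)}\ge0$, all harmonic in $B(0,1)$ for the same operator, with $u^{(i)}(0)/\sup_{B(0,1/2)}u^{(i)}\to0$. \qed

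\end{document}
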